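\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\T}{^{\top}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PGL}{PGL}
\newenvironment{myenumerate}
  {\begin{enumerate}[label=\upshape(\textit{\roman*})]}{\end{enumerate}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Spectral polytopes with prescribed eigenvalue and group]
{Spectral polytopes with prescribed eigenvalue and symmetry group}
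\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A convex polytope is \emph{spectral} if its vertex coordinates span an
eigenspace of the adjacency matrix of its own edge-graph. The previously known
examples all belong to the second-largest eigenvalue and are highly symmetric,
and Winter asked whether either property is forced. We show that neither is.
The convex hull of the signed $3\times3$ permutation matrices is spectral for
the third-largest eigenvalue, and there are spectral polytopes without any
symmetry.

More generally, for every $k\ge2$ and every finite group $H$ we construct a
polytope that is spectral for the $k$-th largest eigenvalue and whose symmetry
group is isomorphic to $H$.
\end{abstract}

\maketitle

\section{Introduction}

Let $P\subset\RR^d$ be a full-dimensional convex polytope, let $G_P$ be its
edge-graph, and let $\theta_1>\theta_2>\cdots$ be the distinct eigenvalues of
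the adjacency matrix of $G_P$. Each of the $d$ coordinates is a function on the
vertices of $G_P$. The polytope is called \emph{$\theta_k$-spectral} (or just
\emph{spectral}) if these functions form a basis of the $\theta_k$-eigenspace.
Such a polytope can be recovered from $G_P$ and $k$, up to a linear
transformation, by computing eigenvectors.

Godsil \cite{godsil78} introduced the polytopes spanned by the eigenvectors of a
graph in 1978, under the name now standard for them, \emph{eigenpolytopes}.
Licata and Powers \cite{licata} noticed that regular polytopes tend to be
eigenpolytopes of their own edge-graphs, and called this
\emph{self-reproducing}. Godsil \cite{godsil98} later determined the
distance-regular graphs that are edge-graphs of $\theta_2$-spectral polytopes.
The most general result is due to Winter \cite{winter}. From a theorem of
Izmestiev \cite{izmestiev} he derived a geometric criterion for being
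$\theta_2$-spectral, and he applied it to all edge-transitive polytopes.

These examples have two things in common. The first is the eigenvalue. In
\cite[Observation~2.5]{winter} we read:
\begin{quote}\small
It appears as if only $\theta_2$ can give rise to spectral polytopes/graphs.
\end{quote}
The second is symmetry. Every graph in Godsil's list is distance-transitive, and
Winter reports only one spectral polytope that is not vertex-transitive. He
describes it as ``a widely open question whether being spectral is a property
solely reserved for highly symmetric graphs and polytopes''. Both issues are
posed as open problems in \cite[Section~6]{winter}, and to our knowledge both
have remained open. We show that there is no restriction on the position of the
eigenvalue or on the group, and that the two can be chosen independently:

\begin{theorem}\label{thm:main}
For every $k\ge2$ and every finite group $H$ there is a $\theta_k$-spectral
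polytope $P$ with
$$\Aut(P)\cong\Aut(G_P)\cong H.$$
\end{theorem}

Here $\Aut(P)$ is the group of orthogonal symmetries of $P$. Since $\Aut(G_P)$
is no larger, $P$ has no further affine or combinatorial symmetries either. The
value $k=1$ cannot occur for $d\ge2$, because $\theta_1$ is a simple eigenvalue.

The polytopes in Theorem~\ref{thm:main} have large dimension. If one only asks
for an eigenvalue other than $\theta_2$, then there is an example small enough
to be checked by hand:

\begin{theorem}\label{thm:small}
The convex hull of the $48$ signed $3\times3$ permutation matrices is a
$\theta_3$-spectral polytope of dimension nine.
\end{theorem}

Nothing of this kind exists in dimension $d\le3$
(Proposition~\ref{prop:lowdim}).

To prove Theorem~\ref{thm:main} we replace symmetry by local regularity. We
place simple pieces, namely products or half-cubes, in overlapping coordinate
subspaces and take the convex hull. The overlaps are so small that adjacency can
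be decided inside one or two pieces, and the spectrum then depends only on the
pattern of overlaps. This leaves the individual pieces free to vary, which we
use to destroy symmetries. For half-cubes the freedom is considerable:

\begin{theorem}\label{thm:many}
For $d=8^n+1$ and $n\to\infty$ there are at least $2^{(1-o(1))d^3/504}$
polytopes of dimension $d$ that are $\theta_2$-spectral and whose edge-graphs
are pairwise non-isomorphic, cospectral, and free of non-trivial automorphisms.
\end{theorem}

Some ingredients have well-known relatives. Parity constraints that keep a
structure locally symmetric while making it globally rigid go back to Cai,
F\"urer and Immerman \cite{cfi} and to the multipedes of Gurevich and Shelah
\cite{multipedes}. Placing copies of one polytope according to the vertices of
another is the idea behind the wreath products of Joswig and Lutz \cite{joswig}.
Deciding adjacency by exchanging coordinates is standard for $0/1$-polytopes,
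for example for edge polytopes \cite{ohsugi}. No results from these papers are
needed below.

\subsection{Overview}
In Section~\ref{sec:spectral} we collect two basic facts and prove
Theorem~\ref{thm:small}. We then introduce a construction that combines
$\theta_2$-spectral polytopes along the edges of a graph, and we determine its
edges, spectrum and symmetries. This reduces Theorem~\ref{thm:main} to finding
many asymmetric $\theta_2$-spectral polytopes with a common spectrum.

Section~\ref{sec:asymmetric} supplies these polytopes, and thereby also proves
Theorem~\ref{thm:many}. They are built from half-cubes on the blocks of a
Steiner system. Dimensions two and three are treated in the appendix.

\section{Spectral polytopes}\label{sec:spectral}

From now on all polytopes are full-dimensional and of dimension at least two. We
identify the vertices of $G_P$ with those of $P$, and we let the adjacency
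matrix $A$ act on functions by $(Af)(v)=\sum_{w\sim v}f(w)$. The identity matrix
and the all-ones matrix are denoted by $I$ and $J$. Let $\Psi$ be the matrix
whose rows are the vertices of $P$.

\begin{definition}[cf.\ \cite{winter}]
$P$ is \emph{$\theta$-spectral} if the columns of $\Psi$ span the
$\theta$-eigenspace of $A$. It is \emph{isotropic} if
$\Psi\T\Psi=\sum_v vv\T$ is a multiple of $I$.
\end{definition}

Every spectral polytope can be made isotropic by a linear map. It is then, up to
scale, the eigenpolytope of $G_P$ in the sense of Godsil. All spectral polytopes
that we construct are isotropic.

\subsection{General observations}
Part (\textit{ii}) of the following lemma is essentially
\cite[Theorem~2.2]{godsil78}.

\begin{lemma}\label{lem:basic}
Let $P\subset\RR^d$ be $\theta$-spectral.
\begin{myenumerate}
\item The origin is an interior point of $P$. If $G_P$ is regular, then the
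vertices of $P$ sum to zero.
\item If $P'\subset\RR^d$ is spectral for the same number $\theta$, and if
$\Psi\T\Psi=\Psi'^{\top}\Psi'$ is a multiple of $I$, then every isomorphism
$G_P\to G_{P'}$ is induced by an orthogonal map. In particular,
$\Aut(P)\cong\Aut(G_P)$ if $P$ is isotropic.
\end{myenumerate}
\end{lemma}

\begin{proof}
The graph $G_P$ is connected, so $\theta_1$ is simple and has a positive
eigenvector $w$, which is constant if $G_P$ is regular. Since $\theta$ has
multiplicity $d\ge2$, we have $\theta\ne\theta_1$. Hence $w\T\Psi=0$, which
gives (\textit{i}).

For (\textit{ii}), use the isomorphism to list the vertices of $P$ and $P'$ in
corresponding order. Then $\Psi$ and $\Psi'$ have the same column span, so
$\Psi'=\Psi L$ with $L$ invertible. From
$\Psi\T\Psi=\Psi'^{\top}\Psi'=L\T\Psi\T\Psi L$ we get $L\T L=I$.
\end{proof}

Edges will always be determined in the following way.

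\begin{observation}\label{obs:edges}
Two distinct vertices $x,y$ are adjacent if some linear functional attains its
maximum over the vertices exactly at $x$ and $y$. They are not adjacent if
$x+y=x'+y'$ for vertices $x',y'$ with $\{x',y'\}\ne\{x,y\}$, because a face that
contains the common midpoint also contains $x'$ and $y'$.
\end{observation}

\subsection{An example in dimension nine}
Write a signed $3\times3$ permutation matrix as a pair $(\pi,\varepsilon)$ with
$\pi\in S_3$ and $\varepsilon\in\{\pm1\}^3$. Its $i$-th row has the entry
$\varepsilon_i$ in column $\pi(i)$. These $48$ matrices have the same norm, so
all of them are vertices of their convex hull $P\subset\RR^9$.

\begin{proof}[Proof of Theorem~\ref{thm:small}]
\textit{Step 1: the edges.} Let $g\ne h$ be vertices. Suppose that some row of
$g$ is the negative of the same row of $h$. If $g$ and $h$ also differ in
another row, then exchanging the first-mentioned row gives a second pair with
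the same sum, and $g,h$ are not adjacent. If they differ in no other row, then
the functional $\ip{g+h}{\cdot\,}$ is maximized by the vertices that agree with
$g$ in the two remaining rows. These are $g$ and $h$.

Now suppose that no row of $g$ is the negative of the same row of $h$. Then the
maximizers of $\ip{g+h}{\cdot\,}$ are the vertices that take each row from $g$
or from $h$. The two underlying permutations differ by a single cycle, as do any
two distinct elements of $S_3$. So the maximizers are again only $g$ and $h$.

The neighbors of $(\pi,\varepsilon)$ therefore arise from two kinds of moves:
\begin{itemize}
\item change one sign;
\item choose a set $S$ of two or three rows and a cyclic permutation $\gamma$ of
$S$, replace $\pi$ by $\pi\gamma$, and choose the signs in $S$ arbitrarily.
\end{itemize}
In total there are $3+3\cdot4+2\cdot8=31$ neighbors.

\textit{Step 2: the spectrum.} For $T\subseteq\{1,2,3\}$ consider the
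$6$-dimensional space of functions $f(\pi)\prod_{i\in T}\varepsilon_i$. The
moves of the first kind act on it as multiplication by $3-2|T|$. For fixed $S$
and $\gamma$, the sum over the moves of the second kind vanishes if
$S\cap T\ne\varnothing$. Otherwise it replaces $f(\pi)$ by
$2^{|S|}f(\pi\gamma)$. So each of the eight spaces is invariant under $A$.

For $T=\varnothing$ the operator is $3+4C_2+8C_3$, where $C_2$ is the sum of the
transpositions and $C_3$ is the sum of the $3$-cycles. The pair $(C_2,C_3)$ acts
as $(3,2)$ on the constants, as $(-3,2)$ on the sign character, and as $(0,-1)$
on their orthogonal complement. For $T=\{i\}$ the operator is $1+4\tau$, where
$\tau$ is the transposition that fixes $i$. We obtain the following eigenvalues,
with multiplicities written as exponents.
\begin{center}
\begin{tabular}{c|c|l}
$|T|$ & number of sets $T$ & eigenvalues for each $T$\\ \hline
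$0$ & $1$ & $31^1,\ 7^1,\ (-5)^4$\\
$1$ & $3$ & $5^3,\ (-3)^3$\\
$2$ & $3$ & $(-1)^6$\\
$3$ & $1$ & $(-3)^6$
\end{tabular}
\end{center}
Thus $\theta_3=5$. For $T=\{i\}$ the eigenvalue $5$ belongs to those $f$ that
depend only on $\pi(i)$. The corresponding functions
$f(\pi)\varepsilon_i$ are the linear combinations of the three entries of row
$i$. Hence the nine matrix entries form a basis of the $\theta_3$-eigenspace.
\end{proof}

The eigenvalue $\theta_2=7$ belongs to the sign of $\pi$. The edge-graph
consists of two dense halves, and no linear functional separates them. The next
construction produces any number of eigenvalues of this sort.

\subsection{Combining polytopes along a graph}

\begin{definition}\label{def:palette}
A \emph{palette} is a finite set of polytopes in $\RR^d$ such that
\begin{myenumerate}
\item each is isotropic and $\theta_2$-spectral, with all vertices of norm one,
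\item their edge-graphs are regular and cospectral, and
\item their edge-graphs are pairwise non-isomorphic and have no non-trivial
automorphisms.
\end{myenumerate}
\end{definition}

The members of a palette share their number of vertices $m\ge3$, their degree
$\kappa<m$, and their second-largest eigenvalue $\vartheta\in[-\kappa,\kappa)$.

Fix a palette and an $a$-regular simple graph $\Gamma$ with $a\ge4$. Assign to
each edge $e$ of $\Gamma$ a member $Q_e$ of the palette, which we call the
\emph{color} of $e$. We place $Q_e$ in its own copy $R_e$ of $\RR^d$ and work in
the orthogonal sum $\bigoplus_eR_e$. For a vertex $u$ of $\Gamma$ set
$$V_u:=\{x\mid x_e\text{ is a vertex of $Q_e$ for $e\ni u$, and $x_e=0$ for
$e\not\ni u$}\}.$$
This is the vertex set of the product of the $Q_e$ with $e\ni u$. Define
$$P_\Gamma:=\conv\bigcup_uV_u.$$
All points of the sets $V_u$ have norm $\sqrt a$, so all are vertices of
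$P_\Gamma$. By Lemma~\ref{lem:basic}~(\textit{i}) the vertices of each $Q_e$ sum
to zero. Therefore $\sum_xxx\T$, taken over the vertices of $P_\Gamma$, is block
diagonal with blocks $2m^{a-1}\cdot\frac mdI$. It follows that $P_\Gamma$ is
full-dimensional and isotropic.

Distinct vertices of $\Gamma$ have at most one edge in common, and hence
\begin{equation}\label{eq:cross}
\ip xy\le1\qquad\text{for $x\in V_u$, $y\in V_w$, $u\ne w$.}
\end{equation}

\begin{proposition}\label{prop:edgesGamma}
Distinct vertices $x\in V_u$ and $y\in V_w$ of $P_\Gamma$ are adjacent if and
only if one of the following holds:
\begin{myenumerate}
\item $u=w$, the vertices differ in a single component $e$, and $x_e,y_e$ are
adjacent in $Q_e$;
\item $u\ne w$, and $uw$ is not an edge of $\Gamma$;
\item $e=uw$ is an edge of $\Gamma$, and $x_e=y_e$.
\end{myenumerate}
\end{proposition}

\begin{proof}
Suppose that $x$ and $y$ are adjacent. If $u=w$, then they are also adjacent in
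the product $\conv V_u$, which is (\textit{i}). If $e=uw$ is an edge and
$x_e\ne y_e$, then exchanging these two components gives another pair with the
same sum, contrary to Observation~\ref{obs:edges}. So one of the three cases
holds.

Conversely, assume (\textit{i}). The origin is interior to $Q_e$, so there is a
linear functional $\psi$ on $R_e$ whose maximum over $Q_e$ equals $1$ and is
attained exactly on the edge $[x_e,y_e]$. The functional
$$z\mapsto\psi(z_e)+\sum_{e'\ni u,\;e'\ne e}\ip{x_{e'}}{z_{e'}}$$
equals $a$ at $x$ and $y$, and is smaller on the rest of $V_u$. On every other
$V_t$ at most one summand is non-zero, so the value is at most $1$.

In cases (\textit{ii}) and (\textit{iii}) use $\ip{x+y}{\cdot\,}$. At $x$ and
$y$ it equals $a+\ip xy$, which is $a$ in case (\textit{ii}) and $a+1$ in case
(\textit{iii}). For $z\in V_u\setminus\{x\}$ we have $\ip xz<a$ and
$\ip yz\le\ip xy$, so the value at $z$ is smaller. The same applies to
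$V_w\setminus\{y\}$. On every other $V_t$ the value is at most $2<a$ by
\eqref{eq:cross}.
\end{proof}

\begin{proposition}\label{prop:spectrumGamma}
Suppose that all eigenvalues of $\Gamma$ are integers, and that exactly $\ell$
distinct ones are at most $-2$. Then $P_\Gamma$ is $\theta_{\ell+2}$-spectral.
\end{proposition}

\begin{proof}
For each $e$ choose an orthogonal eigenbasis for the edge-graph of $Q_e$ that
contains the constant function $1$. For a vertex $u$ of $\Gamma$ and a choice
$f=(f_e)_{e\ni u}$ of basis functions, with eigenvalues $\lambda_e$, define
$$\chi_{u,f}(x):=\prod_{e\ni u}f_e(x_e)\quad\text{for $x\in V_u$},\qquad
\chi_{u,f}(x):=0\quad\text{otherwise}.$$
These functions form a basis of the functions on the vertices of $P_\Gamma$. Let
$T$ be the set of those $e\ni u$ for which $f_e\ne1$. For $e\in T$ the values of
$f_e$ sum to zero, and $\lambda_e\le\vartheta$. For $e\notin T$ we have
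$\lambda_e=\kappa$.

Proposition~\ref{prop:edgesGamma} gives the value of $A\chi_{u,f}$ at a vertex
$y\in V_w$:
\begin{itemize}
\item if $w=u$, it is $\big(\sum_{e\ni u}\lambda_e\big)\chi_{u,f}(y)$;
\item if $w\ne u$ is not adjacent to $u$, it is $m^a$ for $T=\varnothing$, and
zero otherwise;
\item if $e=uw$ is an edge, it is $m^{a-1}f_e(y_e)$ for $T\subseteq\{e\}$, and
zero otherwise.
\end{itemize}
We now compare all eigenvalues of $A$ with the number
$$\theta:=(a-1)\kappa+\vartheta+m^{a-1}.$$

\textit{Case $|T|\ge2$.} Here $\chi_{u,f}$ is an eigenfunction, and its
eigenvalue is at most $(a-2)\kappa+2\vartheta<\theta$.

\textit{Case $T=\{e\}$ with $e=uw$.} Let $\chi_u$ and $\chi_w$ be the basis
functions at $u$ and $w$ whose only non-constant factor is $f_e$. Then
$\chi_u\pm\chi_w$ is an eigenfunction for
$$(a-1)\kappa+\lambda_e\pm m^{a-1}\le\theta.$$
Equality holds exactly for the plus sign and $\lambda_e=\vartheta$. Since $Q_e$
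is $\theta_2$-spectral, the functions $f_e$ with $\lambda_e=\vartheta$ form a
basis of the linear functionals on $R_e$. For such an $f_e$, the function
$\chi_u+\chi_w$ is $x\mapsto f_e(x_e)$ on all vertices of $P_\Gamma$. As $e$
varies, the eigenfunctions for $\theta$ found in this case therefore span
exactly the space of linear functionals on $\bigoplus_eR_e$.

\textit{Case $T=\varnothing$.} These functions are the indicator functions of
the sets $V_u$. On their span, $A$ acts by the matrix
$$a\kappa I+m^a(J-I-A_\Gamma)+m^{a-1}A_\Gamma,$$
where $A_\Gamma$ is the adjacency matrix of $\Gamma$. The constant function is
an eigenfunction, so it belongs to the simple eigenvalue $\theta_1$. An
eigenvector of $A_\Gamma$ that is orthogonal to the constants and has eigenvalue
$\mu$ gives the eigenvalue
$$a\kappa-m^a-(m-1)m^{a-1}\mu
=\theta+(\kappa-\vartheta)-m^{a-1}\big(m+1+(m-1)\mu\big).$$
Note that $0<\kappa-\vartheta<2m$. For $\mu\ge-1$ the last bracket is at least
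$2$, so the eigenvalue is smaller than $\theta$. For $\mu\le-2$ the bracket is
at most $3-m\le0$, so the eigenvalue is larger than $\theta$. Distinct values of
$\mu$ give distinct eigenvalues.

Hence the $\theta$-eigenspace consists of the linear functionals, and exactly
$\ell+1$ distinct eigenvalues exceed $\theta$.
\end{proof}

\begin{proposition}\label{prop:groupGamma}
$\Aut(P_\Gamma)$ is isomorphic to the group of color-preserving automorphisms of
$\Gamma$.
\end{proposition}

\begin{proof}
A color-preserving automorphism permutes the spaces $R_e$, and this is a
symmetry of $P_\Gamma$. Distinct automorphisms permute the sets $V_u$
differently. It remains to show that every $L\in\Aut(P_\Gamma)$ arises in this
way.

Two points of $V_u$ that differ in one component have inner product at least
$a-2>1$. By \eqref{eq:cross}, the sets $V_u$ are thus the connected components
of the relation $\ip xy>1$. So $LV_u=V_{g(u)}$ for some permutation $g$ of the
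vertices of $\Gamma$.

The linear span of $V_u$ is $\bigoplus_{e\ni u}R_e$. For $u\ne w$, the spans of
$V_u$ and $V_w$ meet in $R_{uw}$ if $uw$ is an edge, and in $\{0\}$ otherwise.
Hence $g$ is an automorphism of $\Gamma$, and $LR_e=R_{g(e)}$. The orthogonal
projection of $P_\Gamma$ onto $R_e$ is $Q_e$, so $L$ maps $Q_e$ onto $Q_{g(e)}$.
By Definition~\ref{def:palette}~(\textit{iii}) the two colors agree, and
$L\colon R_e\to R_{g(e)}$ is the identity of $\RR^d$.
\end{proof}

\subsection{Prescribing the eigenvalue and the group}
We still have to show that palettes exist. This is the subject of
Section~\ref{sec:asymmetric}, where we prove the following precise form of
Theorem~\ref{thm:many}.

\begin{theorem}\label{thm:palette}
Let $n\ge4$, $d=8^n+1$ and $b=d(d-1)(d-2)/504$. There is a palette of at least
$2^{b-1}/(2^d\,d!)$ polytopes in $\RR^d$.
\end{theorem}

In particular, there are palettes of any size. Given this, the main theorem
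follows from a suitable choice of $\Gamma$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $j:=2k-4$. By Frucht's theorem \cite{frucht} there is a finite graph $F$
with $\Aut(F)\cong H$. Adding a large asymmetric tree as a new component does
not change this group. So we can assume that $F$ has the vertex set
$\{1,\dots,p\}$ with $p\ge\max\{5,j\}$.

Let $\Gamma$ be the cartesian product of $K_p$ with the graph of the $j$-cube.
Its vertices are the pairs $(u,z)\in\{1,\dots,p\}\times\{0,1\}^j$, and it is
regular of degree $p-1+j\ge4$. Its eigenvalues are
$$p-1+j-2i\qquad\text{and}\qquad-1+j-2i,\qquad 0\le i\le j.$$
Those of the first kind are at least $-1$. Those of the second kind that are at
most $-2$ are $-3,-5,\dots,-j-1$, and there are $j/2=k-2$ of them.

Take a palette with at least $2^{j+1}+1$ members. For each $z$, reserve two
colors for the edges inside the layer $\{1,\dots,p\}\times\{z\}$. Use one of
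them on the edges of $F$ and the other on the non-edges of $F$. All edges
between layers receive one further color.

A color-preserving automorphism maps each layer to itself and acts on it as an
automorphism of $F$. If $z'$ is adjacent to $z$ in the cube, then $(u,z')$ is
the only neighbor of $(u,z)$ in layer $z'$. So the actions on all layers
coincide. Conversely, applying one automorphism of $F$ in all layers preserves
the colors. The group of color-preserving automorphisms is therefore isomorphic
to $H$.

By Proposition~\ref{prop:spectrumGamma}, $P_\Gamma$ is $\theta_k$-spectral. By
Proposition~\ref{prop:groupGamma} and Lemma~\ref{lem:basic}~(\textit{ii}), both
$\Aut(P_\Gamma)$ and $\Aut(G_{P_\Gamma})$ are isomorphic to $H$.
\end{proof}

\section{Spectral polytopes without symmetries}\label{sec:asymmetric}

In this section we prove Theorem~\ref{thm:palette}. Fix $n\ge4$, and let $X$ be
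the projective line over $\FF_{8^n}$, so that $|X|=d=8^n+1$. The images of the
subline $\FF_8\cup\{\infty\}$ under $\PGL_2(\FF_{8^n})$ are called
\emph{blocks}. They form a classical Steiner system \cite{design}: each block
has nine points, and any three distinct points lie in exactly one block. Thus
two distinct blocks share at most two points. The numbers of blocks through two
given points, through one given point, and in total are
$$c=\frac{d-2}7,\qquad r=8^{n-1}c,\qquad b=\frac{d(d-1)(d-2)}{504}.$$
Note that $c\ge9$ is odd and that $r$ is even.

\subsection{General observations}
Write $B\sim C$ if the blocks $B$ and $C$ share exactly two points. Let $W$ be
the graph on the blocks defined by this relation, and let $W_x$ be its induced
subgraph on the blocks through $x\in X$. We use the same symbols for the
adjacency matrices.

\begin{lemma}\label{lem:design}
The blocks have the following properties.
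\begin{myenumerate}
\item Each $W_x$ is connected and regular of degree $\delta:=8(c-1)\ge64$.
\item $W$ is regular, and all its eigenvalues are at least $-36$.
\item If $Y\subseteq X$ meets every block in an even number of points, then
$Y=\varnothing$.
\end{myenumerate}
\end{lemma}

\begin{proof}
A block $B\ni x$ contains eight pairs $\{x,y\}$. Each lies in $c-1$ further
blocks, and these blocks are distinct for distinct $y$. If $B\cap C=\{x\}$, pick
$y\in B\setminus\{x\}$ and $z\in C\setminus\{x\}$. The block through $x,y,z$ is
then adjacent to both $B$ and $C$. This proves (\textit{i}).

A block contains $36$ pairs, so $W$ is regular of degree $36(c-1)$. If $K$ is
the incidence matrix of pairs of points versus blocks, then $K\T K=36I+W$. This
matrix is positive semi-definite, which proves (\textit{ii}).

For (\textit{iii}), fix $x\in X$ and consider the even number
$\sum_{B\ni x}|B\cap Y|$. It equals $c|Y|$ if $x\notin Y$, and $c|Y|+r-c$ if
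$x\in Y$. Both $c$ and $r-c$ are odd, so $x\in Y$ holds if and only if $|Y|$ is
odd. Hence $Y=\varnothing$ or $Y=X$. The latter is impossible because blocks
have nine points.
\end{proof}

\subsection{Half-cubes on the blocks}
A \emph{signing} $\eta$ assigns a sign $\eta(B)\in\{\pm1\}$ to each block. For a
block $B$ let
$$V_B:=\Big\{\sigma\in\{0,\pm1\}^X\;\Big|\;\sigma\text{ has support $B$, and }
\prod_{x\in B}\sigma_x=\eta(B)\Big\}.$$
These $256$ points are the vertices of a $9$-dimensional half-cube. We set
$$P_\eta:=\conv\bigcup_BV_B\subset\RR^X.$$
All points of the sets $V_B$ have norm $3$, so all are vertices of $P_\eta$. For
$T\subseteq B$, the sum of $\prod_{x\in T}\sigma_x$ over $\sigma\in V_B$
vanishes unless $T=\varnothing$ or $T=B$. It follows that the vertices sum to
zero and that $\sum_\sigma\sigma\sigma\T=256rI$. So $P_\eta$ is
full-dimensional and isotropic. We also note that
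\begin{equation}\label{eq:cross2}
\ip\sigma\tau\le2\qquad\text{for $\sigma\in V_B$, $\tau\in V_C$, $B\ne C$.}
\end{equation}

\begin{proposition}\label{prop:edgesEta}
Let $\sigma\in V_B$ and $\tau\in V_C$ be distinct, and set
$Z:=\{x\in B\cap C\mid\sigma_x=-\tau_x\}$. Then $\sigma$ and $\tau$ are adjacent
if and only if either $B=C$ and $|Z|=2$, or $B\ne C$ and $|Z|\le1$.
\end{proposition}

\begin{proof}
If $B=C$, then $|Z|$ is even and positive. If $B\ne C$, then $|Z|\le2$. So the
condition fails exactly if $B=C$ and $|Z|\ge4$, or if $B\ne C$ and $|Z|=2$. In
both cases, change the signs of $\sigma$ and of $\tau$ at the same two points of
$Z$. This gives a different pair of vertices with the same sum, so $\sigma$ and
$\tau$ are not adjacent.

Now suppose that the condition holds, and set $\varphi:=\sigma+\tau$. Then
$\ip\sigma\tau\ge-1$, and hence
$$\ip\varphi\sigma=\ip\varphi\tau=9+\ip\sigma\tau\ge8.$$
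On $V_D$ with $D\notin\{B,C\}$, the functional $\ip\varphi{\cdot\,}$ is at most
$4$ by \eqref{eq:cross2}. A vertex $\rho\in V_B\setminus\{\sigma\}$ arises from
$\sigma$ by changing the signs on a non-empty set $S\subseteq B$ of even size,
and
$$\ip\varphi\sigma-\ip\varphi\rho=2\sum_{x\in S}(1+\sigma_x\tau_x)\ge0.$$
Equality requires $S\subseteq Z$. This is impossible if $B\ne C$, and it means
$\rho=\tau$ if $B=C$. The same argument applies to $V_C$. So the maximum is
attained exactly at $\sigma$ and $\tau$.
\end{proof}

\subsection{The spectrum}

\begin{proposition}\label{prop:spectrumEta}
$P_\eta$ is $\theta_2$-spectral. Its edge-graph is regular, and its spectrum
does not depend on $\eta$.
\end{proposition}

\begin{proof}
For a block $B$ and a set $T\subset B$ of size $t\le4$, define
$$\chi_{B,T}(\sigma):=\prod_{x\in T}\sigma_x\quad\text{for $\sigma\in V_B$},
\qquad\chi_{B,T}(\sigma):=0\quad\text{otherwise}.$$
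For each $B$ there are $256$ such functions. They are pairwise orthogonal,
because the symmetric difference of two distinct sets $T$ is neither
$\varnothing$ nor $B$. So together they form a basis.

By Proposition~\ref{prop:edgesEta} we can write $A=A_0+A_1-N$, where
\begin{itemize}
\item $A_0$ joins vertices of the same $V_B$ that differ in two signs,
\item $A_1$ joins any two vertices that belong to different blocks, and
\item $N$ joins $\sigma\in V_B$ and $\tau\in V_C$ if $B\sim C$ and
$\sigma=-\tau$ on $B\cap C$.
\end{itemize}

The function $\chi_{B,T}$ is an eigenfunction of $A_0$ with eigenvalue
$$\sum_{S\subset B,\;|S|=2}(-1)^{|S\cap T|}=\frac{(9-2t)^2-9}2.$$
For $t=0,1,2,3,4$ this is $36,20,8,0,-4$. Next, $A_1\chi_{B,T}=0$ for $t>0$,
while $A_1\chi_{B,\varnothing}=256\sum_{C\ne B}\chi_{C,\varnothing}$.

To compute $N\chi_{B,T}$, fix $C\sim B$ and $\tau\in V_C$. There are $64$
vertices $\sigma\in V_B$ with $\sigma=-\tau$ on $B\cap C$. On the seven points
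of $B\setminus C$ they run through all sign vectors with a fixed product. The
sum of $\chi_{B,T}$ over these vertices vanishes unless $T\setminus C$ is empty
or equals $B\setminus C$, and the second option is excluded by $t\le4$.
Therefore
$$N\chi_{B,T}=(-1)^t\,64\sum_{C\sim B,\;C\supset T}\chi_{C,T}.$$

Consequently, for each fixed $T$ the functions $\chi_{B,T}$ with $B\supset T$
span an $A$-invariant subspace. On it, $A$ acts by the following matrix.
\begin{center}
\begin{tabular}{l|l}
$T$ & matrix, indexed by the blocks $B\supset T$\\ \hline
$\varnothing$ & $36I+256(J-I)-64W$\\
$\{x\}$ & $20I+64W_x$\\
$t=2$ & $8I-64(J-I)$\\
$t=3$ & $0$\\
$t=4$ & $-4I$
\end{tabular}
\end{center}
None of these matrices involves $\eta$. Since $W$ is regular, the constant
function is an eigenfunction. So the edge-graph is regular, and the constant
function belongs to $\theta_1$.

Set $\theta:=20+64\delta$, and note that $\theta\ge4116$. By
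Lemma~\ref{lem:design}~(\textit{i}), $\theta$ is the largest eigenvalue for
$T=\{x\}$, and there it is simple. Its eigenfunction is
$\sum_{B\ni x}\chi_{B,\{x\}}$, which is the coordinate function
$\sigma\mapsto\sigma_x$. For $t\ge2$ all eigenvalues are at most $72$. For
$T=\varnothing$, by Lemma~\ref{lem:design}~(\textit{ii}), the eigenvalues on the
orthogonal complement of the constants are at most
$$36-256+64\cdot36=2084<\theta.$$
Hence $\theta=\theta_2$, and its eigenspace is spanned by the coordinate
functions.
\end{proof}

\subsection{Counting signings}
Let $\mathcal G$ be the group of signed permutations
$e_x\mapsto\varepsilon_xe_{g(x)}$ of $\RR^X$ for which $g$ maps blocks to
blocks. Its order is at most $2^d\,d!$. The element $(g,\varepsilon)$ maps
$P_\eta$ onto $P_{\eta'}$, where
\begin{equation}\label{eq:action}
\eta'(g(B))=\eta(B)\prod_{x\in B}\varepsilon_x.
\end{equation}
This defines an action of $\mathcal G$ on the $2^b$ signings.

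\begin{proposition}\label{prop:iso}
Every isomorphism from the edge-graph of $P_\eta$ to that of $P_{\eta'}$ is
induced by an element of $\mathcal G$ that maps $\eta$ to $\eta'$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:spectrumEta} and Lemma~\ref{lem:basic}~(\textit{ii}),
the isomorphism is induced by an orthogonal map $L$. Two vertices of $V_B$ that
differ in two signs have inner product $5$. By \eqref{eq:cross2}, the sets $V_B$
are thus the connected components of the relation $\ip\sigma\tau>2$. This holds
in both polytopes, so $L$ permutes the linear spans $\RR^B$ of these sets, and
also their intersections.

The one-dimensional intersections are the coordinate axes. Every axis occurs,
since the blocks through a point $x$ have only $x$ in common. Hence $L$ is a
signed permutation, and it lies in $\mathcal G$. It maps $P_\eta$ onto
$P_{\eta'}$, so \eqref{eq:action} holds.
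\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:palette}]
We bound the number of signings fixed by a non-trivial element
$(g,\varepsilon)\in\mathcal G$.

Suppose that $g$ is the identity. If some signing is fixed, then by
\eqref{eq:action} the non-empty set $\{x\mid\varepsilon_x=-1\}$ meets every
block in an even number of points. This contradicts
Lemma~\ref{lem:design}~(\textit{iii}), so no signing is fixed.

Now suppose that $g(x)\ne x$ for some $x$. None of the $r-c$ blocks that contain
$x$ but not $g(x)$ is fixed by $g$. So $g$ has at most $b-(r-c)/2$ cycles on the
blocks. By \eqref{eq:action}, a fixed signing is determined by one value on each
cycle. Thus at most $2^{b-(r-c)/2}$ signings are fixed.

Since $d\ge4097$, we have
$$\frac{r-c}2=\frac{(d-2)(d-9)}{112}>\frac{d^2}{113}>d\,(2+\log_2d)
>1+\log_2(2^d\,d!).$$
Summing over $\mathcal G$, we find that at most half of the signings have a
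non-trivial stabilizer. The remaining signings form at least
$2^{b-1}/(2^d\,d!)$ orbits. Choose one signing $\eta$ from each of these orbits.

By Proposition~\ref{prop:iso}, the edge-graphs of the chosen polytopes $P_\eta$
are pairwise non-isomorphic and have no non-trivial automorphisms. Together with
Proposition~\ref{prop:spectrumEta}, this shows that the polytopes
$\frac13P_\eta$ form a palette.
\end{proof}

This completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:many}.

\section{Conclusions and open questions}

We have shown that a polytope can be spectral for an eigenvalue in any position
$k\ge2$, with any finite symmetry group. Winter's geometric criterion only
certifies the eigenvalue $\theta_2$, so it does not characterize spectral
polytopes in general. Even for $\theta_2$, Theorem~\ref{thm:many} leaves little
hope for a list like the one Godsil obtained for distance-regular graphs.

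Our constructions keep the overlaps between pieces small, and this costs many
dimensions. The asymmetric examples start in dimension $4097$, a value we did
not try to optimize. For eigenvalues other than $\theta_2$,
Theorem~\ref{thm:small} and Proposition~\ref{prop:lowdim} leave the dimensions
four to eight undecided.

\begin{question}
Is there a spectral $4$-polytope that is not $\theta_2$-spectral? What is the
smallest dimension of a spectral polytope with trivial symmetry group?
\end{question}

A $\theta_k$-spectral polytope is determined by its edge-graph together with
$k$. Since $k$ can now vary, one has to ask whether the graph alone still
suffices.

\begin{question}
Can one graph be the edge-graph of a $\theta_k$-spectral polytope for two
different values of $k$?
\end{question}

\appendix

\section{Dimensions two and three}

The result of this appendix is not used in the proofs of the main theorems. It
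follows by a deformation argument of the kind used by Lov\'asz \cite{lovasz},
and it is presumably known to experts.

Call a symmetric matrix a \emph{generalized Laplacian} of a graph if its
off-diagonal entries are negative on edges and zero on non-edges. We list its
eigenvalues with multiplicity as $\lambda_1\le\lambda_2\le\cdots$. For a
connected graph, $\lambda_1$ is simple. We use two published facts.
\begin{myenumerate}
\item If $P\subset\RR^3$ has the origin in its interior, then $G_P$ has a
generalized Laplacian $M_0$ with $M_0\Psi=0$ and exactly one negative eigenvalue
\cite{lovasz,izmestiev}.
\item For every generalized Laplacian of a $3$-connected planar graph,
$\lambda_2$ has multiplicity at most three (\cite{holst}, see also
\cite[Section~13.10]{godsilroyle}).
\end{myenumerate}

\begin{proposition}\label{prop:lowdim}
Every spectral polytope of dimension two or three is $\theta_2$-spectral.
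\end{proposition}

\begin{proof}
Let $P$ be $\theta$-spectral. If $P$ is a $p$-gon, then $\theta=2\cos(2\pi i/p)$
with $1\le i<p/2$. The coordinates then wind the cycle $i$ times around the
origin, and convexity forces $i=1$.

Now let $P\subset\RR^3$. We can assume that $P$ has at least five vertices,
since $K_4$ has only two distinct eigenvalues. By
Lemma~\ref{lem:basic}~(\textit{i}), fact (\textit{i}) applies. For $t\in[0,1]$
the matrix
$$M_t:=(1-t)M_0+t(\theta I-A)$$
is a generalized Laplacian with $M_t\Psi=0$. So zero is an eigenvalue of $M_t$
of multiplicity at least three, and hence $\lambda_1(M_t)<0$.

The set of those $t$ with $\lambda_2(M_t)=0$ is closed and contains $0$. At any
such $t$, fact (\textit{ii}) gives $\lambda_5(M_t)>0$. This inequality persists
near $t$, and there the three zero eigenvalues must be $\lambda_2$, $\lambda_3$
and $\lambda_4$. The set is therefore also open, and so it contains $1$.
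Finally, $\lambda_2(\theta I-A)=0$ means that $\theta=\theta_2$.
\end{proof}

\end{document}
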